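\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem}
\usepackage[text={15cm,23cm},centering]{geometry}
\setenumerate{leftmargin=*,label=\textup{(\arabic*)}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\V}{\mathsf{V}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\cU}{\mathscr{U}}
\newcommand{\cV}{\mathscr{V}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bx}{\boxtimes}
\newcommand{\vac}{\mathbf{1}}
\DeclareMathOperator{\Com}{Com}
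\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\FP}{FPdim}

\begin{document}

\title{Schur-Weyl Duality for Non-Abelian Cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\V$ be a simple vertex operator algebra with a pair of mutual commutants $\U$ and $\C$. Suppose that $\V$ decomposes in a semisimple ribbon category of $\U$-modules of moderate growth. We prove a Schur-Weyl duality for $\V$ and its modules that assumes nothing about the representation theory of $\C$. Under a condition on open Hopf links, a $\V$-module and its multiplicity spaces have the same submodule lattice. This extends the theorem of Creutzig, Kanade, Linshaw and Ridout from Heisenberg cosets to affine cosets at every irrational level. If $\U$ is strongly rational, then every simple $\V$-module is semisimple over $\U\otimes\C$, and the multiplicity spaces of $\V$ are simple and distinct. An example with $\U$ the Virasoro algebra of central charge $1$ shows that semisimplicity can fail in general.
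\end{abstract}

\maketitle

\section{Introduction}

Let $\V$ be a simple vertex operator algebra, $\U$ a vertex operator subalgebra and $\C=\Com(\U,\V)$ its coset. A $\V$-module $\M$ on which $\U$ acts semisimply decomposes as
\begin{equation}\label{eq:decomp}
\M=\bigoplus_W W\otimes\M(W),\qquad \M(W)=\Hom_\U(W,\M),
\end{equation}
with $W$ running over simple $\U$-modules. The multiplicity spaces $\M(W)$ are the main source of $\C$-modules, and one wants to read off their structure from that of $\M$. In practice $\U$ is well understood and $\C$ is the unknown, so one would like to avoid assumptions about $\C$.

\subsection{From Heisenberg cosets to general cosets}

For orbifolds, the simplicity of multiplicity spaces is the Schur-Weyl duality of Dong, Li and Mason \cite{DLM} and of Kac and Radul \cite{KR}. Creutzig, Kanade, Linshaw and Ridout asked for a coset analogue and found one when $\U$ is a Heisenberg algebra \cite[Thm.~3.8]{CKLR}. In that case $\M(W)$ inherits simplicity, indecomposability, composition series and socle series from $\M$. Their theorem assumes that the $\C$-modules involved lie in a vertex tensor category in the sense of \cite{HLZ}, and its statement about radicals needs a further hypothesis on $\M$. The proof depends on the Fock modules being simple currents.

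For general $\U$, the closest results that we know concern $\M=\V$. They are the mirror equivalence theorems of Lin \cite{Lin}, of Creutzig, Kanade and McRae \cite{CKM} and of McRae \cite{Mc2}, which follow work of Xu on conformal nets \cite{Xu}. McRae's is the most general. It \emph{assumes} that the multiplicity spaces are semisimple and lie in a braided tensor category of $\C$-modules, and concludes that they are simple and distinct. The simplicity of $\C$ itself is known in greater generality \cite[Thm.~4.1]{ACK}.

There are now general theorems on the existence \cite{H2} and rigidity \cite{Mc3} of vertex tensor categories. Applying them to $\C$ requires $C_1$-cofiniteness of the multiplicity spaces. Riesen's recent finiteness theorems \cite{R} concern finite orbifolds rather than cosets.

\subsection{Results}

We assume that $\V$ and its modules decompose in a semisimple ribbon category $\cU$ of $\U$-modules of moderate growth, and we impose a weak form of the usual condition $\U=\Com(\C,\V)$. Section~\ref{sec:assumptions} has the details.

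\subsubsection{Schur-Weyl duality}
The $\U$-modules occurring in $\V$ turn out to form a tensor subcategory $\cV$ of $\cU$. Each $\V$-module splits according to the orbits of $\cV$ on the simple objects of $\cU$, so suppose that $\M$ involves a single orbit. We call a simple object $W$ \emph{free} if it satisfies a condition on open Hopf links (Definition~\ref{def:free}). This condition holds, for instance, if Hopf links with objects of $\cV$ distinguish $\U$ from the other summands of $W\bx W^*$. Our main result, Theorem~\ref{thm:main}, says that for every free $W$ in the orbit,
\[
\{\V\text{-submodules of }\M\}\longrightarrow\{\C\text{-submodules of }\M(W)\},\qquad \M'\longmapsto\M'(W),
\]
is an isomorphism of lattices, and that $\M\mapsto\M(W)$ is fully faithful.

Simple currents are free. The structural statements of \cite[Thm.~3.8]{CKLR} therefore hold with no tensor category for $\C$ and with no extra hypothesis for radicals.

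\subsubsection{Affine cosets}
If $\U$ is the affine algebra of a simple Lie algebra at an irrational level, then all our hypotheses hold automatically and every $W$ is free. Thus the duality for Heisenberg cosets holds unconditionally for all these cosets (Corollary~\ref{cor:affine}).

\subsubsection{Rational subalgebras}
Suppose that $\cU$ has finitely many simple objects, as when $\U$ is strongly rational. Then $W$ fails to be free only if it is a fixed point of the M\"uger centre of $\cV$. Even then, $\M(W)$ is semisimple of finite length for every simple $\M$ (Theorem~\ref{thm:finite}). If $\U=\Com(\C,\V)$, then the multiplicity spaces of $\V$ are simple and distinct. No rationality or cofiniteness is required of $\V$.

\subsubsection{Limits of the duality}
Simplicity can fail at fixed points (Example~\ref{ex:fixed}). Semisimplicity can fail when $\cU$ is infinite, even for $\M=\V$ (Theorem~\ref{thm:counter}). So the semisimplicity assumed in \cite{Mc2} is automatic for finite $\cU$, but not in general.

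The fusion rule $\V(X)\bx_\C\M(W)\cong\M(X\bx W)$ is the one statement that we prove only when $\C$ has a vertex tensor category (Proposition~\ref{prop:fusion}). We do not treat the problem of lifting arbitrary $\C$-modules.

\subsection{Organization}

Section~\ref{sec:background} constructs a product on subspaces of multiplicity spaces, using only the tensor structure of $\cU$. Section~\ref{sec:duality} proves the duality. Its first step adapts to this product the counting of permutation braids by which Etingof and Penneys \cite{EP} prove rigidity; see also \cite{Mc3}. Its second step uses Hopf links as projections, as in M\"uger's work \cite{Mu}, together with the rotation of projections familiar from intermediate subfactors \cite{B}. Section~\ref{sec:fixed} treats fixed points and Section~\ref{sec:counter} gives the counterexample.

\section{Background}\label{sec:background}

\subsection{Conditions and assumptions}\label{sec:assumptions}

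The following are in force throughout.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item $\U$ is a simple vertex operator algebra and $\cU$ is a vertex tensor category \cite{HLZ} of ordinary $\U$-modules. It is ribbon, with twist $e^{2\pi iL_0}$, and each object is a finite direct sum of simple modules belonging to $\cU$.
\item $\cU$ has \emph{moderate growth}: for each $X$ there is an $n$ with $\dim\End(X^{\bx n})<n!$.
\item $\V$ is a simple vertex operator algebra containing $\U$ and is a direct sum of objects of $\cU$. Its conformal vector is $\omega_\U+\omega_\C$, with $\omega_\C\in\C=\Com(\U,\V)$.
\item $\Hom_\U(X\bx X^*,\Com(\C,\V))$ is one-dimensional for each simple $X$ occurring in $\V$.
\end{enumerate}
Condition (A2) holds if $\cU$ has finitely many simple objects, or has the fusion rules of a reductive group. Condition (A4) holds if $\U=\Com(\C,\V)$, and also if every such $X$ is a simple current.

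By a \emph{$\V$-module} we mean a weak $\V$-module that is a direct sum of objects of $\cU$. No grading is required.

We often write $XW$ for $X\bx W$, and we suppress associativity, unit and pivotal isomorphisms. The braiding is $R_{X,W}$ and the monodromy is $R^2_{X,W}=R_{W,X}R_{X,W}$. The cups and caps of an object $X$ are
\[
u\colon\U\to XX^*,\qquad u'\colon\U\to X^*X,\qquad v\colon X^*X\to\U,\qquad v'\colon XX^*\to\U.
\]
The categorical dimension $d_X$ is non-zero for simple $X$.

Let $\cY$ denote the universal intertwining operators of $\cU$, whose coefficients span the fusion products. We need two facts from \cite{HLZ}. First, the braiding and the inverse braiding send $\cY(x,z)w$ to $e^{zL_{-1}}\cY(w,e^{\pm\pi i}z)x$. Second, the matrix coefficients of $\cY(x,z_1)\cY(x',z_2)w$ and $\cY(\cY(x,z_0)x',z_2)w$ converge absolutely and agree on
\[
\Omega=\{z_1>z_2>z_0=z_1-z_2>0\}.
\]

\subsection{Products of multiplicity spaces}

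We regard a $\V$-module $\M$ as the contravariant functor $W\mapsto\M(W)=\Hom_\U(W,\M)$ from $\cU$ to weak $\C$-modules. Morphisms of $\cU$ act by precomposition. Note that $\V(\U)=\C$.

\begin{lemma}\label{lem:product}
For $c\in\V(X)$ and $m\in\M(W)$, there is a unique series $Y(c,z)m=\sum_{s\in\CC}f_sz^s$, with $f_s\in\M(XW)$, such that
\begin{equation}\label{eq:product}
Y_\M(c(x),z)\,m(w)=\bigl(Y(c,z)m\bigr)\bigl(\cY(x,z)w\bigr)\qquad(x\in X,\ w\in W).
\end{equation}
Its exponents lie in a finite union of sets $\gamma+\ZZ_{\ge0}$.
\end{lemma}

\begin{proof}
In this proof, weights and Virasoro modes refer to $\omega_\U$. For homogeneous $x$ and $w$, let $I_s(x,z)w$ collect the terms $yz^k$ of the left-hand side in which $y$ has weight $k-s+\operatorname{wt}x+\operatorname{wt}w$. The Jacobi identity with $\U$ is homogeneous, so it holds for each $I=z^{-s}I_s$. It gives
\[
[L_0,I(x,z)]=I(L_0x,z)+zI(L_{-1}x,z),
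\]
and comparing weights yields $I(L_{-1}x,z)=\partial_zI(x,z)$. Thus $I$ is an intertwining operator, and its projection to each simple summand of $\M$ factors uniquely through $\cY$.

The module $XW$ is generated by finitely many coefficients of $\cY$. Evaluating on these shows that, for each $s$, only finitely many summands of $\M$ contribute. Hence $I=f_s\circ\cY$ for a unique $f_s\in\M(XW)$. The same evaluation and the lower truncation of $Y_\M$ give the claim about exponents.
\end{proof}

For subspaces $P\subseteq\V(X)$ and $Q\subseteq\M(W)$, let $P\cdot Q\subseteq\M(XW)$ be the span of the coefficients of all $Y(c,z)m$ with $c\in P$ and $m\in Q$. For $X=\U$, this is given by the action of $\C$.

\begin{prop}\label{prop:calculus}
Let $P\subseteq\V(X)$, $P'\subseteq\V(X')$ and $Q\subseteq\M(W)$.
\begin{enumerate}
\item $(P\circ f)\cdot(Q\circ g)=(P\cdot Q)\circ(f\bx g)$, for morphisms $f$ and $g$ of $\cU$.
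\item $P\cdot(P'\cdot Q)=(P\cdot P')\cdot Q$.
\item If $P$ and $P'$ are $\C$-submodules, then $P\cdot P'=(P'\cdot P)\circ R_{X,X'}=(P'\cdot P)\circ R_{X',X}^{-1}$.
\item $(P\cdot Q)\circ R^2_{X,W}=P\cdot Q$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from the uniqueness in Lemma~\ref{lem:product}.

For (2), take $c\in P$, $c'\in P'$ and $m\in Q$. By semisimplicity, each linear form on $\M(XX'W)$ factors through composition with a $\U$-module map $\pi\colon\M\to Z$, for some $Z\in\cU$. It therefore suffices to show that the coefficients of
\[
\varphi=\pi\circ Y(c,z_1)Y(c',z_2)m\qquad\text{and}\qquad\psi=\pi\circ Y(Y(c,z_0)c',z_2)m
\]
have the same span in the finite-dimensional space $H=\Hom(XX'W,Z)$. We prove this for the components $\varphi_s$ and $\psi_s$ of each total degree $s$.

For a tuple $t=(\zeta,x,x',w)$ of homogeneous vectors, with $\zeta$ in the contragredient of $Z$, define $H^*$-valued series by
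\[
b_t(f)=\langle\zeta,f\cY(x,z_1)\cY(x',z_2)w\rangle,\qquad
b'_t(f)=\langle\zeta,f\cY(\cY(x,z_0)x',z_2)w\rangle.
\]
They are homogeneous of the same degree and converge to the same function on $\Omega$. Their values at a given point of $\Omega$ span $H^*$. Indeed, if every $b_t(f)$ vanishes there, then so do all derivatives, by the $L_{-1}$-derivative property, and hence $f=0$. Choose tuples giving a basis at that point, and let $b$ and $b'$ be the resulting square matrices of series.

By \eqref{eq:product} and the Jacobi identity for $\V$, the vectors $b\varphi$ and $b'\psi$ are expansions of a single vector with entries in $\CC[[z_1,z_2]][z_1^{-1},z_2^{-1},z_0^{-1}]$. Taking homogeneous components, $b\varphi_s$ and $b'\psi_s$ are expansions of a single vector $\rho$ of rational functions. Therefore
\[
\det(b)\,\varphi_s=\adj(b)\rho,\qquad\det(b')\,\psi_s=\adj(b')\rho.
\]
The determinants are non-zero, the series involved lie in integral domains, and the right-hand sides converge to the same function on $\Omega$. So a linear form on $H$ kills $\varphi_s$ if and only if it kills $\psi_s$. This proves (2).

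Skew-symmetry in $\V$ and \eqref{eq:product} give
\[
Y(c,z)c'=\bigl(e^{zL^{\C}_{-1}}Y(c',e^{\pi i}z)c\bigr)\circ R_{X,X'},
\]
and likewise with $e^{-\pi i}$ and the inverse braiding. By (2), products of $\C$-submodules are $\C$-submodules, so they are stable under $L^\C_{-1}$. This proves (3). Finally, $Y_\M$ involves only integer powers of $z$, so $f_s\circ R^2_{X,W}=e^{-2\pi is}f_s$. This proves (4).
\end{proof}

We use (1) and (2) from now on without comment.

\subsection{Shifted modules}

The $\V$-submodules of $\M$ correspond to the subfunctors $K$ satisfying $\V(X)\cdot K(W)\subseteq K(XW)$. For $Z\in\cU$, the functor
\[
\M[Z]\colon W\longmapsto\M(WZ)
\]
also carries the operators $Y(c,z)$, and we define its submodules by the same condition. A \emph{shifted module} is a subquotient of some $\M[Z]$. Morphisms are natural transformations commuting with the $Y(c,z)$. Shifted modules form an abelian category $\cS$, on which $\cU$ acts by $Q\mapsto Q[Z]$.

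A $\C$-submodule $N\subseteq\M(W)$ gives a submodule $\V\cdot N\colon X\mapsto\V(X)\cdot N$ of $\M[W]$, whose value at $\U$ is $N$. The $\V$-submodule of $\M$ generated by $N$ is
\begin{equation}\label{eq:generated}
\langle N\rangle\colon W'\longmapsto\bigl(\V(W'W^*)\cdot N\bigr)\circ(1_{W'}\bx u').
\end{equation}
Indeed, this is a submodule, it lies in every submodule containing $N$, and it contains $N$ by the zigzag identity. The simplicity of $\V$ thus implies that
\begin{equation}\label{eq:nondeg}
\bigl(\V(X^*)\cdot P\bigr)\circ u'=\C\qquad\text{for every non-zero $\C$-submodule }P\subseteq\V(X).
\end{equation}
In particular, $\C$ is simple.

\section{Schur-Weyl duality}\label{sec:duality}

\subsection{The modules occurring in $\V$}

Let $\cV$ consist of the objects of $\cU$ whose simple summands all occur in $\V$. It is closed under duals, by \eqref{eq:nondeg}. Put $\varepsilon_X=\vac\circ v'\in\V(XX^*)$. For simple currents, the next result is immediate from \eqref{eq:nondeg}. In general it takes the place of invertibility.

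\begin{prop}\label{prop:unit}
If $X\in\cV$, then $\varepsilon_X\in\V(X)\cdot\V(X^*)$.
\end{prop}

\begin{proof}
We may take $X$ simple. Write $E=\V(XX^*)$, $J=\V(X)\cdot\V(X^*)$ and $\varepsilon=\varepsilon_X$. For $\C$-submodules $P,Q\subseteq E$, set
\[
P\star Q=(P\cdot Q)\circ(1_X\bx u'\bx1_{X^*})\subseteq E,\qquad\tr P=P\circ u\subseteq\C.
\]
The product $\star$ is associative, with unit $\C\varepsilon$, and $E\star J\subseteq J$, $J\star E\subseteq J$. Applying \eqref{eq:nondeg} to the self-dual object $XX^*$ shows that $\tr(E\star P)=0$ only if $P=0$.

We also have $\tr(P\star J)=\tr(J\star P)$. Indeed, by Proposition~\ref{prop:calculus}(3), the two sides differ by the twist of $XX^*$ acting on $J$. This twist is a scalar multiple of the monodromy, which preserves $J$.

Let $K\subseteq E$ be the largest $\C$-submodule with $\tr(J\star K)=0$. Then $\tr(E\star J\star K)=0$ and $\tr(E\star K\star J)=\tr(J\star E\star K)=0$. Hence
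\begin{equation}\label{eq:annihilate}
J\star K=K\star J=0.
\end{equation}

\smallskip
\emph{Step 1: $\varepsilon\in J+K$.}
Suppose not. Then $\C\varepsilon\cap(J+K)=0$, since $\C$ is simple. Let $\Pi_n\subseteq\V(X^nX^{*n})$ be the product of $n$ copies of $\V(X)$ followed by $n$ copies of $\V(X^*)$, and let $\Pi_0=\C$. For $\sigma\in S_n$, let $T_\sigma\colon\U\to X^nX^{*n}$ be the tangle whose $i$th arc joins the $i$th $X$ to the $\sigma(i)$th $X^*$. The arcs have no self-crossings, and the $i$th arc lies above the $j$th whenever $i<j$. We claim that
\begin{equation}\label{eq:independent}
\Pi_n\circ\sum_{\sigma\in S_n}a_\sigma T_\sigma=0,\quad a_\sigma\in\CC,\qquad\text{implies that every }a_\sigma=0.
\end{equation}

This is clear for $n=0$. Given a non-trivial relation for $n$, we construct one for $n-1$. Let $k$ be the least value of $\sigma(1)$ with $a_\sigma\ne0$. Let $b$ be the braid that moves the $k$th $X^*$ to the second position, passing over the intermediate strands. Proposition~\ref{prop:calculus}(3) gives $\Pi_n=(J\cdot\Pi_{n-1})\circ b$. Bend the first two ends of $bT_\sigma$ down on the left to obtain
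\[
S_\sigma\colon XX^*\longrightarrow X^{n-1}X^{*(n-1)}.
\]
The relation now reads $\tr\bigl(J\star(\Pi_{n-1}\circ\sum a_\sigma S_\sigma)\bigr)=0$. In other words,
\[
\Pi_{n-1}\circ\sum a_\sigma S_\sigma\subseteq K.
\]

Only permutations with $\sigma(1)\ge k$ occur, and for these the first arc of $bT_\sigma$ still lies above all the others. There are two cases.
\begin{itemize}
\item If $\sigma(1)=k$, then this arc can be pulled free. So $S_\sigma=T_{\sigma'}\circ v'$, where $\sigma'\in S_{n-1}$ describes the remaining arcs.
\item If $\sigma(1)>k$, then this arc runs from the input $X^*$ of $S_\sigma$ to an output $X^*$. So $S_\sigma=b'\circ(S'\bx1_{X^*})$, for a braid $b'$ of the strands $X^*$ and a morphism $S'$ with source $X$. Since $\Pi_{n-1}\circ b'=\Pi_{n-1}$, we get $\Pi_{n-1}\circ S_\sigma\subseteq\V(X)\cdot\V(X^*)=J$.
\end{itemize}
It follows that
\[
\Bigl(\Pi_{n-1}\circ\sum_{\sigma(1)=k}a_\sigma T_{\sigma'}\Bigr)\circ v'\subseteq\C\varepsilon\cap(J+K)=0.
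\]
This is a non-trivial relation for $n-1$, so \eqref{eq:independent} holds by induction. But then the $T_\sigma$ are linearly independent, and $\dim\End(X^n)\ge n!$ for every $n$. This contradicts (A2).

\smallskip
\emph{Step 2: $\varepsilon\in J$.}
By Step~1 and \eqref{eq:annihilate}, $J\cap K\subseteq(J+K)\star(J\cap K)=0$. Let $p$ be the $J$-component of $\varepsilon\in J\oplus K$. All non-negative modes of $\C$ annihilate $\varepsilon$, hence also $p$. So $p$ maps $XX^*$ into $\Com(\C,\V)$, and it is a multiple of $\varepsilon$ by (A4). If $p$ were zero, then $J=J\star\C\varepsilon\subseteq J\star K=0$, contrary to \eqref{eq:nondeg}. Thus $\varepsilon\in J$.
\end{proof}

\begin{cor}\label{cor:saturated}
Let $Q$ be a shifted module, $X\in\cV$ and $W\in\cU$.
\begin{enumerate}
\item $Q(XW)=\V(X)\cdot Q(W)$.
\item If $K\subseteq Q$ is a submodule, then $q\in Q(XW)$ lies in $K(XW)$ if and only if $(\V(X^*)\cdot q)\circ(u'\bx1_W)\subseteq K(W)$.
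\item $\cV$ is a tensor subcategory of $\cU$.
\item Suppose that $Q$ vanishes on the simple objects outside $\cV$. Then $K\mapsto K(\U)$ is a bijection from the submodules of $Q$ to the $\C$-submodules of $Q(\U)$.
\end{enumerate}
\end{cor}

\begin{proof}
Multiply $q\in Q(XW)$ by $\varepsilon_X$ and precompose with $1_X\bx u'\bx1_W$. This returns $q$, so Proposition~\ref{prop:unit} gives
\[
q\in\V(X)\cdot\bigl((\V(X^*)\cdot q)\circ(u'\bx1_W)\bigr).
\]
Parts (1) and (2) follow.

If $X,X'\in\cV$, then two applications of (1) give $\V(XX'W)=\V(XX')\cdot\V(W)$. So $\V(ZW)=\V(Z)\cdot\V(W)$ for each simple summand $Z$ of $XX'$. Taking $W=Z^*$ shows that $\V(Z)\ne0$, which proves (3).

In (4), the inverse is $N\mapsto\V\cdot N$, by (1) applied to $K$.
\end{proof}

The \emph{orbit} of a simple object $W$ is the set of simple summands of the objects $XW$, $X\in\cV$. By rigidity, the orbits partition the simple objects. Every shifted module is the direct sum of submodules supported on single orbits. By Corollary~\ref{cor:saturated}(1), a shifted module that vanishes at $W$ vanishes on the whole orbit of $W$.

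\begin{prop}\label{prop:vacuum}
If $\U=\Com(\C,\V)$ and $X,X'\in\cV$, then every $\C$-module map $\V(X)\to\V(X')$ is precomposition with a morphism $X'\to X$. In particular, the $\V(X)$ with $X\in\cV$ simple are indecomposable and pairwise non-isomorphic.
\end{prop}

\begin{proof}
Let $\Gamma\subseteq\V(X\oplus X')$ be the graph of the map. The kernel and cokernel of the projection $\V\cdot\Gamma\to\V[X]$ are supported on $\cV$ and vanish at $\U$, so they are zero. The map therefore extends to a morphism $F\colon\V[X]\to\V[X']$.

The element $\vac\circ v\in\V[X](X^*)$ generates $\V[X]$, by the zigzag identity, and it is killed by the non-negative modes of $\C$. Its image under $F$ consequently maps $X^*X'$ into $\Com(\C,\V)=\U$. So this image is $\vac\circ v\circ(1\bx f)$ for some $f\colon X'\to X$, and $F$ is precomposition with $f$.
\end{proof}

\subsection{Open Hopf links}

For $X\in\cV$ and $Z\in\cU$, the open Hopf link
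\[
\Phi_{X,Z}=(v\bx1_Z)(1_{X^*}\bx R^2_{X,Z})(u'\bx1_Z)\in\End(Z)
\]
is a $Z$-strand encircled by an $X$-loop. For simple $Z$ it is a scalar $\chi_Z(X)$, and $\chi_Z$ is a character of the fusion ring of $\cV$.

\begin{lemma}\label{lem:hopf}
Let $\M$ be a $\V$-module and $K$ a submodule of $\M[Z]$. Then $K(W)\circ(1_W\bx\Phi_{X,Z})\subseteq K(W)$ for all $X\in\cV$ and $W\in\cU$.
\end{lemma}

\begin{proof}
We have $K(XW)=\V(X)\cdot K(W)$. By Proposition~\ref{prop:calculus}(4), this space is stable under
\[
R^2_{X,WZ}=(R_{W,X}\bx1_Z)(1_W\bx R^2_{X,Z})(R_{X,W}\bx1_Z).
\]
Since $K$ is a subfunctor, the two outer factors give bijections between $K(XW)$ and $K(WX)$. So $K(WX)$ is stable under $1_W\bx R^2_{X,Z}$, for every $W$. Replace $W$ by $WX^*$ and close the loop with $v$ and $u'$.
\end{proof}

\begin{defin}\label{def:free}
A simple object $Z\in\cU$ is \emph{invisible} if $\chi_Z(X)=d_X$ for all $X\in\cV$. Let $\cZ$ consist of the finite direct sums of invisible objects of $\cV$. For simple $W$, let $B_W$ be the sum of the invisible summands of $WW^*$. We call $W$ \emph{free} if $\U$ is the only simple summand of $WW^*$ in $\cZ$ and $d_{B_W}\ne0$.
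\end{defin}

In particular, $W$ is free if $B_W=\U$. We shall see that $d_{B_W}\ne0$ is automatic when $\cU$ is finite.

Fix a simple object $W$. In the rest of this subsection, cups and caps are those of $W$. Let $e\in\End(W^*W)$ and $e'\in\End(WW^*)$ be the projections onto the invisible parts. Distinct characters are linearly independent, so both are linear combinations of open Hopf links. Define the rotation $\beta\in\End(W^*W)$ of $e'$ by
\begin{equation}\label{eq:rotation}
(1_W\bx\beta)(u\bx1_W)=(e'\bx1_W)(1_W\bx u'),
\end{equation}
and put $r=e\beta$. For a $\C$-submodule $N\subseteq\M(W)$, set
\[
K^N=(\V\cdot N)[W^*]\subseteq\M[W^*W],\qquad
N^+=\sum_{Z\in\cZ}\bigl(\V(Z)\cdot N\bigr)\circ\Hom(W,ZW)\subseteq\M(W).
\]

\begin{lemma}\label{lem:r}
The image of $r$ lies in $\cZ$, and $vru'=d_{B_W}$. Moreover,
\begin{equation}\label{eq:r}
K^N(W)\circ(1_W\bx r)(u\bx1_W)\subseteq N^+.
\end{equation}
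\end{lemma}

\begin{proof}
The rotation of $\Phi_{X,WW^*}$ is a cap and a cup linked by an $X$-loop. A horizontal line between the cap and the cup meets only the loop, so this morphism factors through $XX^*$. Hence $\beta$ factors through an object of $\cV$, and the image of $r=e\beta$ lies in $\cZ$. By sphericality, $vru'=v\beta u'=\tr e'=d_{B_W}$.

Lemma~\ref{lem:hopf} shows that $K^N(W)=\V(WW^*)\cdot N$ is stable under $1_W\bx e$. The left-hand side of \eqref{eq:r} is therefore contained in
\[
K^N(W)\circ(1_W\bx\beta)(u\bx1_W)=\bigl((\V(WW^*)\circ e')\cdot N\bigr)\circ(1_W\bx u').
\]
Every element of $\V(WW^*)\circ e'$ factors through an object of $\cZ$, so this space lies in $N^+$.
\end{proof}

\subsection{The duality theorem}

\begin{thm}\label{thm:main}
Let:
\begin{itemize}
\item $\V$, $\U$, $\C$ and $\cU$ satisfy \textup{(A1)--(A4)}.
\item $W$ be a simple object of $\cU$.
\item $\M$ be a non-zero $\V$-module supported on the orbit of $W$.
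\end{itemize}
Then every object of the orbit occurs in \eqref{eq:decomp}, and $\M(X\bx W)=\V(X)\cdot\M(W)$ for all $X\in\cV$. If $W$ is free, then moreover:
\begin{enumerate}
\item $\M'\mapsto\M'(W)$ is an isomorphism from the lattice of $\V$-submodules of $\M$ onto the lattice of $\C$-submodules of $\M(W)$.
\item $\Hom_\V(\M,\M')\cong\Hom_\C(\M(W),\M'(W))$ for every $\V$-module $\M'$ supported on the same orbit.
\item $\M$ is simple, semisimple or indecomposable if and only if $\M(W)$ is. The exact functor $\M\mapsto\M(W)$ preserves composition series, socle series and radical series.
\end{enumerate}
\end{thm}

\begin{proof}
The unnumbered statements follow from Corollary~\ref{cor:saturated}.

Let $W$ be free and let $N\subseteq\M(W)$ be a $\C$-submodule. Then $N^+=N$, and $r$ is a non-zero multiple of $u'v$ by Lemma~\ref{lem:r}. Now $(1_W\bx u'v)(u\bx1_W)=1_W\bx u'$. So \eqref{eq:generated} and \eqref{eq:r} give $\langle N\rangle(W)=N$. Conversely, if $\M'\subseteq\M$, then $\M'/\langle\M'(W)\rangle$ vanishes at $W$ and is therefore zero. This proves (1).

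For (2), apply (1) to $\M\oplus\M'$. The graph of a $\C$-module map $\M(W)\to\M'(W)$ corresponds to a unique $\V$-submodule. Its projection to $\M$ is bijective, because the kernel and cokernel vanish at $W$. So it is the graph of a $\V$-module map.

Everything in (3) is determined by the submodule lattice.
\end{proof}

Lemma~\ref{lem:hopf} also gives a criterion for being multiplicity-free. It does not require freeness.

\begin{prop}\label{prop:multfree}
Let $\M,\M'$ be $\V$-modules and let $W,W'$ be simple objects with $\chi_W\ne\chi_{W'}$. Then $\M(W)$ and $\M'(W')$ have no non-zero subquotient in common.
\end{prop}

\begin{proof}
Replacing both modules by their direct sum, we may take $\M=\M'$. A common subquotient would give a $\C$-submodule $N\subseteq\M(W\oplus W')$, the fibre product, that is not stable under projection onto $\M(W)$. But this projection is a linear combination of open Hopf links. These preserve $N=(\V\cdot N)(\U)$, by Lemma~\ref{lem:hopf}.
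\end{proof}

When the coset does have a tensor category, the fusion rule of \cite[Thm.~3.8]{CKLR} generalises too. The injectivity argument below is modelled on those for orbifolds in \cite[App.~A]{CKLR} and \cite{Mc1}.

\begin{prop}\label{prop:fusion}
Suppose that the multiplicity spaces of $\V$ and $\M$ lie in an abelian vertex tensor category of $\C$-modules. Then $\V(X)\bx_\C\M(W)\cong\M(X\bx W)$ for all $X\in\cV$ and $W\in\cU$.
\end{prop}

\begin{proof}
By \eqref{eq:product}, $Y(\cdot,z)$ is an intertwining operator for $\C$. It induces $\mu_{X,W}\colon\V(X)\bx\M(W)\to\M(XW)$, which is surjective by Corollary~\ref{cor:saturated}. These maps are associative, since the series $\varphi$ and $\psi$ in the proof of Proposition~\ref{prop:calculus} agree on $\Omega$. Let $K=\ker\mu_{X,W}$, and consider the map
\[
\V(X)\bx\V(X^*)\bx\V(X)\bx\M(W)\longrightarrow\V(X)\bx\M(W)
\]
that multiplies the two middle factors and contracts them with $u'$. It factors through $1\bx1\bx\mu_{X,W}$, so it vanishes on $\V(X)\bx\V(X^*)\bx K$. It also factors through $\mu_{X,X^*}\bx1\bx1$. Since $\mu_{X,X^*}$ is surjective and $\bx$ is right exact, the resulting map $\V(XX^*)\bx K\to\V(X)\bx\M(W)$ is zero. Its restriction to $\C\varepsilon_X\bx K$ is the inclusion of $K$. Hence $K=0$.
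\end{proof}

\subsection{Examples}

\begin{example}
Let $\U$ be a Heisenberg algebra and let $\cU$ be generated by the Fock modules of real weight \cite[Thm.~2.3]{CKLR}. Here $WW^*=\U$ for every simple $W$. So (A2) and (A4) hold and every $W$ is free. Theorem~\ref{thm:main} gives parts (1)--(7) of \cite[Thm.~3.8]{CKLR} without any tensor category for $\C$. It also shows that the condition on radicals queried in \cite[Rem.~3.9]{CKLR} is unnecessary.
\end{example}

\begin{example}
Let $\U=\V^k(\g)$, where $\g$ is simple and $\kappa=k+h^\vee\notin\QQ$. Let $\cU$ be the Kazhdan-Lusztig category. It is a semisimple ribbon vertex tensor category, braided equivalent to the category of finite-dimensional type 1 modules of a generic quantum group \cite{KL,Z,H2,Mc3}. Its simple objects are the Weyl modules $W_\lambda$, with $\lambda$ dominant integral, and its fusion rules are those of $\g$. So (A1) and (A2) hold. By complete reducibility at irrational level, every grading-restricted generalized $\V$-module is a direct sum of Weyl modules.

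For $\lambda\ne0$, the conformal weight $\langle\lambda,\lambda+2\rho\rangle/2\kappa$ of $W_\lambda$ is irrational. On $\Com(\C,\V)$ the operator $L_0^\U=L_0$ has integer eigenvalues. Hence $\Com(\C,\V)=\U$, and (A4) holds.

If $\V=\U\otimes\C$, then $B_W=WW^*$ and every $W$ is free. Otherwise $\cV$ contains some $W_\lambda W_\lambda^*$ with $\lambda\ne0$. It then contains the Weyl module of the adjoint representation, and so every $W_\nu$ with $\nu$ in the root lattice. For such $\nu$, the standard formula for Hopf links gives $\chi_{W_\lambda}(W_\nu)$ as the Weyl character of $\nu$ evaluated at $\exp(2\pi i(\lambda+\rho)/\kappa)$.

These characters separate the semisimple conjugacy classes of the adjoint group. So $\chi_{W_\lambda}=\chi_{W_\mu}$ forces $\lambda+\rho-w(\mu+\rho)$ to be $\kappa$ times an integral coweight, for some $w$ in the Weyl group. As $\kappa\notin\QQ$, this gives $\lambda=\mu$. In particular, only $\U$ is invisible, and again every $W$ is free.
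\end{example}

We record the conclusion.

\begin{cor}\label{cor:affine}
Let $\V$ be a simple vertex operator algebra containing $\V^k(\g)$, with $\g$ simple, $k\notin\QQ$ and the currents primary of weight $1$. Then Theorem~\ref{thm:main}\textup{(1)--(3)} holds for every Weyl module $W$ and every grading-restricted generalized $\V$-module supported on its orbit. In particular, the non-zero multiplicity spaces of simple modules are simple. Unless $\V=\V^k(\g)\otimes\C$, two of them, $\M(W_\lambda)$ and $\M'(W_\mu)$, are isomorphic only if $\lambda=\mu$ and $\M\cong\M'$.
\end{cor}

The last statement uses Proposition~\ref{prop:multfree}. The corollary applies, for example, to the diagonal coset of $\V^{k+l}(\g)$ in $\mathsf{L}_k(\g)\otimes\mathsf{L}_l(\g)$, for all non-critical $k$ and $l$ with $k+l\notin\QQ$. Taking cosets one factor at a time extends the simplicity statement to semisimple $\g$ with an irrational level on each factor.

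\section{Rational subalgebras and fixed points}\label{sec:fixed}

In this section $\cU$ has finitely many simple objects. Conditions (A1) and (A2) hold, for instance, for the module category of any strongly rational $\U$ \cite{H1}.

We use three standard facts about ribbon fusion categories.
\begin{itemize}
\item The dimensions $d_Z$ are real \cite{ENO}.
\item A simple object is invisible if and only if its monodromy with every object of $\cV$ is trivial \cite{Mu}, \cite[Thm.~3.4]{DGNO}. So the invisible objects span a tensor subcategory $\cV'$, and $\cZ=\cV\cap\cV'$ is the M\"uger centre of $\cV$.
\item Being symmetric, $\cZ$ is tensor equivalent to $\operatorname{Rep}G$ for a finite group $G$ \cite{De}.
\end{itemize}

\begin{lemma}\label{lem:trace}
For every simple $W$, we have $d_{B_W}>0$ and $\tr r\ne0$.
\end{lemma}

\begin{proof}
Let $\xi=\sum d_Z[Z]$ and $D=\sum d_Z^2$, summed over the simple objects of $\cV'$. Then $\xi^2=D\xi$. Multiplication by $\xi/D$ is therefore an orthogonal projection of the real fusion ring of $\cU$, for the inner product making the simple objects orthonormal. It does not kill $[W]$, because $\xi[W]$ has dimension $Dd_W$. So $d_{B_W}=\langle\xi[W],[W]\rangle>0$.

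Put $a=d_{B_W}/d_W$. For $f,g\in\End(WW^*)$, define
\[
f*g=(1_W\bx v\bx1_{W^*})(f\bx g)(1_W\bx u'\bx1_{W^*}).
\]
By \eqref{eq:rotation}, $\beta^2$ is the rotation of $e'*e'$. Since $W$ is simple, $e'*1=a\cdot1$. Now $e'*e'$ factors through an object of $\cV'$, while $e'*(1-e')$ factors through an object with no summand in $\cV'$. Hence $e'*e'=ae'$ and $\beta^2=a\beta$.

As $e$ is central, $r/a$ is an idempotent. By Lemma~\ref{lem:r}, its image is a non-zero summand of $W^*W$ lying in $\cZ$. It therefore suffices to prove that $d_Z>0$ for every simple $Z\in\cZ$ with $W\subseteq ZW$.

Pivotal structures on $\operatorname{Rep}G$ differ by central elements, so $|d_Z|=\FP Z$. For every simple $W'\in\cU$, the triangle inequality then gives
\[
\FP(Z)\,|d_{W'}|\le\sum_{W''}\dim\Hom(W'',ZW')\,|d_{W''}|.
\]
Multiplying by $\FP W'$ and summing over $W'$ gives the same total on both sides. So each inequality is an equality, and all summands of $ZW'$ have dimensions with the sign of $d_Zd_{W'}$. Taking $W'=W$ gives $d_Z>0$.
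\end{proof}

Call a shifted module \emph{finitely generated} if it is not a directed union of proper submodules. The second part of the next lemma is Clifford's classical argument.

\begin{lemma}\label{lem:clifford}
Let $Q$ be a simple shifted module. Then $Q[Z]$ is finitely generated for $Z\in\cU$, and it is semisimple of finite length for $Z\in\cZ$.
\end{lemma}

\begin{proof}
Let $Z\ne0$. Precomposition with $1\bx v$ embeds $Q$ in $Q[Z^*Z]=Q[Z][Z^*]$. If $Q[Z]$ is a directed union of submodules $K$, then some $K[Z^*]$ meets this copy of $Q$, and so contains it. The zigzag identity then gives $K=Q[Z]$.

The category $\operatorname{Rep}G$ acts on $\cS$. So $\cS$ is the category of $G$-equivariant objects in the category $\cS_G$ of modules over the function algebra $\mathcal{O}(G)$ \cite[Sec.~4.1]{DGNO}. The object of $\cS_G$ underlying $Q$ is $\widetilde Q=Q[\mathcal{O}(G)]$. For $Z\in\cZ$, the object underlying $Q[Z]$ is a finite sum of copies of $\widetilde Q$.

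By finite generation, $\widetilde Q$ has a maximal proper subobject in $\cS_G$. The intersection of its $G$-translates is equivariant and proper, hence zero. So $\widetilde Q$ is semisimple of finite length. Averaging projections over $G$ gives the same for $Q[Z]$.
\end{proof}

\begin{thm}\label{thm:finite}
Assume \textup{(A1)--(A4)}, and let $\cU$ have finitely many simple objects.
\begin{enumerate}
\item A simple object $W$ is free if and only if no simple $Z\ne\U$ in the M\"uger centre of $\cV$ satisfies $W\subseteq Z\bx W$.
\item If $\M$ is a simple $\V$-module, then every $\M(W)$ is a finite direct sum of simple $\C$-modules.
\item If $\U=\Com(\C,\V)$, then the $\V(X)$, with $X\in\cV$ simple, are simple and pairwise non-isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:trace}, and (3) follows from (2) and Proposition~\ref{prop:vacuum}.

To prove (2), let $W$ be simple. For a $\C$-submodule $N\subseteq\M(W)$, we have $N\subseteq N^+=N^{++}$, because $\cZ$ is a tensor subcategory. Call $N$ \emph{closed} if $N^+=N$.

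We first show that closed submodules are direct summands. Put
\[
\M_r=\M[W^*W]\circ(1\bx r),\qquad K^N_r=K^N\circ(1\bx r)\subseteq\M_r.
\]
By Lemmas~\ref{lem:r} and~\ref{lem:clifford}, $\M_r$ is semisimple of finite length. Define $\C$-module maps $i\colon\M(W)\to\M_r(W)$ and $p\colon\M_r(W)\to\M(W)$ by
\[
i(m)=m\circ(v'\bx1_W)(1_W\bx r),\qquad p(m)=m\circ(u\bx1_W).
\]
Then $pi$ is the scalar $\tr(r)/d_W$, which is non-zero by Lemma~\ref{lem:trace}. We always have $i(N)\subseteq K^N_r(W)$. If $N$ is closed, then \eqref{eq:r} gives $p(K^N_r(W))=N$.

Choose a projection $s\colon\M_r\to K^N_r$. For closed $N$, the map $p\circ s\circ i$ is then a non-zero multiple of a projection of $\M(W)$ onto $N$. Moreover, $N\mapsto K^N_r$ is injective and order-preserving on closed submodules, so chains of closed submodules have bounded length. Thus $\M(W)$ is isomorphic to the direct sum of the quotients $N'/N$ of a finite maximal chain of closed submodules.

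It remains to show that each such $N'/N$ is semisimple of finite length. Apply Lemma~\ref{lem:clifford} and Corollary~\ref{cor:saturated}(4) to the summand of $\M[W]$ supported on $\cV$. This shows that $\M(W)$ is finitely generated, hence so is its summand $N'$. Choose a maximal proper $\C$-submodule $L\subset N'$ containing $N$. The space
\[
\{m\in N'\,:\,(\C\cdot m)^+\subseteq L\}
\]
is a closed submodule between $N$ and $L$, so it equals $N$.

The shifted module $Q=(\V\cdot N')/(\V\cdot L)$ is simple, by Corollary~\ref{cor:saturated}(4). Let $Z$ run over the simple objects of $\cZ$, and let $g$ run over a basis of $\Hom(ZW,W)$. By Corollary~\ref{cor:saturated}(2) and duality, $m\circ g\in\V(Z)\cdot L$ for all $Z$ and $g$ if and only if $(\C\cdot m)^+\subseteq L$. The same holds with $N'$ in place of $L$. So the maps $m\mapsto m\circ g$ embed $N'/N$ in a finite direct sum of modules $Q(Z)=Q[Z](\U)$. These are semisimple of finite length, by Lemma~\ref{lem:clifford} and Corollary~\ref{cor:saturated}(4).
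\end{proof}

\begin{example}\label{ex:fixed}
Multiplicity spaces can split at fixed points, as is familiar in physics \cite{SY}. Take the lattice $L=\ZZ\alpha$ with $\langle\alpha,\alpha\rangle=6$, and let $\V=(\V_L\otimes\V_L)^+$ be the fixed points of the standard lift of $-1$. The two copies $\U$ and $\C$ of $\V_L^+$ are mutual commutants. Let $W=\V_{L+\alpha/6}$ and $\M=W\otimes\V_L$. Neither module is isomorphic to its twist by the involution, so they are simple over $\U$ and $\V$, respectively \cite{DM}. However, $\M(W)=\V_L^+\oplus\V_L^-$.
\end{example}

\section{A counterexample at central charge one}\label{sec:counter}

Let $\U=\mathsf{L}(1,0)$ be the simple Virasoro algebra of central charge $1$. The modules $\mathsf{L}(1,n^2)$, $n\in\ZZ_{\ge0}$, span a vertex tensor category $\cU$ equivalent to $\operatorname{Rep}SO(3)$ \cite{Mc1}. It satisfies (A1) and (A2), but it is infinite and all its simple objects are invisible.

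\begin{thm}\label{thm:counter}
There is a simple, self-contragredient vertex operator algebra $\V$ of CFT-type, satisfying \textup{(A3)} for this $\cU$ and with $\U=\Com(\C,\V)$, for which $\V(\mathsf{L}(1,1))$ is indecomposable but not simple.
\end{thm}

\begin{proof}
Let $\mathsf{S}$ be the $\beta\gamma$-system, with $\beta(z)\gamma(w)\sim(z-w)^{-1}$ and conformal vector $\omega_{\mathsf S}={:}\beta\partial\gamma{:}$. Let $q$ be its derivation with $q\beta=\beta$ and $q\gamma=-\gamma$. Let $e,h,f$ be the usual generators of
\[
\mathsf{L}_1(\mathfrak{sl}_2)=\bigoplus_{n\ge0}\mathsf{L}(1,n^2)\otimes E_{2n},
\]
where $E_{2n}$ is the simple $\mathfrak{sl}_2$-module of dimension $2n+1$. Define $\V\subset\mathsf{L}_1(\mathfrak{sl}_2)\otimes\mathsf{S}$ to be the joint kernel of the derivations $e_0+\beta_0$ and $h_0+2q$.

This algebra contains $\U$ and $\omega_{\mathsf S}$, and it is a direct sum of objects of $\cU$. The coset is $\C=\V\cap\mathsf{S}$. A vector commuting with $\omega_{\mathsf S}$ lies in $\mathsf{L}_1(\mathfrak{sl}_2)$, where the joint kernel of $e_0$ and $h_0$ is $\U$. So $\Com(\C,\V)=\U$.

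The vector $e\otimes\gamma$ is primary of weight $1$. Its zero mode preserves conformal weights and raises $h_0$-weights, so it is locally nilpotent. Its exponential is an automorphism that fixes the conformal vector, commutes with $h_0+2q$ and sends $e+\beta$ to $\beta$.

The kernel of $\beta_0$ in $\mathsf{S}$ is the rank two Heisenberg algebra $\mathsf{H}$ generated by $\beta$ and $\partial\gamma$, and $\omega_{\mathsf S}$ is its standard conformal vector. Hence $\V$ is isomorphic to the fixed-point algebra of a circle acting on $\mathsf{L}_1(\mathfrak{sl}_2)\otimes\mathsf{H}$. It is therefore simple \cite{DLM}, self-contragredient and of CFT-type.

Finally, $\V(\mathsf{L}(1,1))$ is the joint kernel of our two derivations on $\mathfrak{sl}_2\otimes\mathsf{S}$, with $\C$ acting on the second factor. Its intersection with $e\otimes\mathsf{S}$ is a $\C$-submodule. This submodule is non-zero because it contains $e\otimes\partial\gamma$. It is proper because it does not contain $h\otimes\vac+2e\otimes\gamma\in\V(\mathsf{L}(1,1))$. Indecomposability follows from Proposition~\ref{prop:vacuum}.
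\end{proof}

\end{document}
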